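\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Plo}{\mathbf{P}_{\mathrm{lo}}}
\newcommand{\Phigh}{\mathbf{P}_{\mathrm{hi}}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
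\newcommand{\cj}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[ILW in $L^2$ via the $L^4$-Strichartz estimate]
{Well-posedness and deep-water limit of the intermediate long wave equation
via the $L^4$-Strichartz estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chapouto, Li, Oh, and Pilod that the intermediate long wave equation (ILW) is globally well-posed in $H^s$, $s\ge0$, on the real line and on the circle, and that its solutions converge to those of the Benjamin-Ono equation (BO) in the deep-water limit. A small change in Tao's gauge transform turns BO into a Schr\"odinger equation that can be estimated like the cubic NLS, with the $L^4$-Strichartz estimate as the only dispersive input. One difference estimate then yields uniqueness, persistence of regularity, dependence on the data, and the deep-water limit. The argument is the same in both geometries and for data of any size.
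\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider real-valued solutions to the intermediate long wave equation (ILW) on $\M=\R$ or $\T=\R/(2\pi\Z)$:
\begin{equation}\label{ILW}
\begin{cases}
\dt u-\mathcal G_\dl\dx^2u=\dx(u^2)\\
u|_{t=0}=u_0,
\end{cases}
\qquad (t,x)\in\R\times\M.
\end{equation}
Here $\mathcal G_\dl$ is the Fourier multiplier with symbol $-i\big(\coth(\dl\xi)-\frac1{\dl\xi}\big)$, taken to be $0$ at $\xi=0$. The equation goes back to \cite{Jo,KKD} and describes internal waves in a stratified fluid of depth $\dl>0$. As $\dl\to\infty$, the symbol tends to $-i\sgn\xi$, the symbol of the Hilbert transform $\Hi$, and \eqref{ILW} formally becomes the Benjamin-Ono equation (BO):
\begin{equation}\label{BO}
\dt u-\Hi\dx^2u=\dx(u^2).
\end{equation}
We regard \eqref{BO} as the case $\dl=\infty$ of \eqref{ILW}, with $\dl^{-1}=0$.

Our purpose is to give a short and self-contained proof of the two main results of Chapouto, Li, Oh, and Pilod \cite{CLOP}. The first concerns well-posedness. We write $H^s_0(\T)$ for the mean-zero functions in $H^s(\T)$.

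\begin{theorem}\label{THM:1}
Let $\M=\R$ or $\T$, $0<\dl\le\infty$, and $s\ge0$. For every $u_0\in H^s(\M)$, the equation \eqref{ILW} has a global solution
\[
u\in C(\R;H^s(\M))\cap L^4_{\mathrm{loc}}(\R;W^{s,4}(\M)).
\]
Moreover, the following statements hold for every $T>0$.
\begin{itemize}
\item[(i)] The solution is unique in $C([0,T];L^2(\M))\cap L^4([0,T]\times\M)$.
\item[(ii)] The map $u_0\mapsto u$ is continuous from $H^s(\M)$ to $C([-T,T];H^s(\M))$.
\item[(iii)] If $\M=\T$, this map is Lipschitz on bounded subsets of $H^s_0(\T)$.
\end{itemize}
\end{theorem}

On the line, the solution map is not $C^2$ \cite{MST}, so Picard iteration cannot be applied to \eqref{ILW} directly. Well-posedness for $s>\frac32$ follows from the energy method \cite{Io,ABFS}, and Molinet and Vento \cite{MV} reached $s=\frac12$. At the $L^2$-level, three approaches are available. Each regards ILW as a perturbation of BO, a point of view due to Ifrim and Saut \cite{IS}.

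The proof in \cite{CLOP} combines Tao's gauge transform \cite{Tao} with the bilinear estimates in Bourgain spaces of Molinet and Pilod \cite{MP}, who had simplified the earlier work \cite{IK,Mo2} on BO. The proof in \cite{IS} applies on the line. It follows Ifrim and Tataru \cite{IT}, who perform a normal form reduction and a gauge transform at each dyadic frequency, and close the argument with Strichartz estimates, bilinear $L^2$-estimates, and frequency envelopes. Finally, Gassot and Laurens \cite{GL} treat the circle, for all $s>-\frac12$, by using the Birkhoff coordinates for BO \cite{GKT1} and their analyticity. Complete integrability also gives well-posedness of BO for $s>-\frac12$ on the line \cite{KLV}. We do not consider negative $s$ here.

The second result is the deep-water limit. For $s>\frac12$, it is due to Li \cite{Li}.

\begin{theorem}\label{THM:2}
Let $\M=\R$ or $\T$ and $s\ge0$. Suppose that $u_{0,\dl}\to u_0$ in $H^s(\M)$ as $\dl\to\infty$. Let $u_\dl$ be the solution to \eqref{ILW} with data $u_{0,\dl}$, and let $u$ be the solution to \eqref{BO} with data $u_0$. Then $u_\dl\to u$ in $C([-T,T];H^s(\M))$ for every $T>0$.
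\end{theorem}

The BO solutions constructed in \cite{MP}, which appear in the statement in \cite{CLOP}, belong to the class in Theorem \ref{THM:1}\,(i). They therefore agree with ours.

Let us describe the idea in the case of BO. Let $F$ be a suitable primitive of $u$, let $\PP_\pm$ be the Riesz projections, and write $u_\pm=\PP_\pm u$. Tao's unknown is essentially $\PP_+(e^{iF}u)$. Its equation has a quadratic term containing a derivative, and this term is the reason for the Bourgain spaces in \cite{MP,CLOP}. We use instead
\[
z=\PP_+(e^{iF}u_+).
\]
A direct computation gives the exact identity
\begin{equation}\label{key}
(\dt+i\dx^2)z=-2\,\PP_+\big(e^{iF}\,\dx\PP_-|u_+|^2\big).
\end{equation}
The two projections force $e^{iF}$ to carry the higher frequency, so the derivative can be moved onto it. Since $|\dx e^{iF}|=|u|$, the right-hand side is then estimated in $L^{4/3}_{t,x}$ by $\|u\|_{L^4_{t,x}}^3$, as for the cubic NLS. To recover $u$ from $z$, we only need to control $\PP_-(e^{iF}u_+)$. This is the image of $u_+$ under a Hankel operator, which is smoothing by the Cauchy-Schwarz inequality.

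The resulting proof uses no Bourgain spaces, bilinear Strichartz estimates, frequency envelopes, rescaling, or integrability. It assumes no low-regularity result for BO or ILW. We take for granted only the local existence of smooth solutions and some textbook harmonic analysis, stated in Section \ref{SEC:2}.

\begin{remark}[Earlier ideas]
To our knowledge, \eqref{key} has not been used before, but it has close relatives. The factor $e^{iF}$ is Tao's \cite{Tao}. The idea of reaching a cubic equation by combining it with a normal form, and thereby avoiding Bourgain spaces, is due to Ifrim and Tataru \cite{IT}. The term $\PP_+(e^{iF}u_-)$, by which $z$ differs from Tao's unknown, can be viewed as a normal form correction in closed form; compare the reductions in \cite{Ki,MoP}. Toeplitz and Hankel operators built from $e^{\pm iF}$, and the smoothing property of the latter, appear in the work of G\'erard, Kappeler, and Topalov \cite{GKT2}. Moving the derivative in \eqref{key} is an instance of Calder\'on's commutator estimate \cite{Ca}, a version of which is used in \cite{Mo1,MP,CLOP}. The comparison of data with the same low frequencies on the line comes from \cite{IK,MP}.
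\end{remark}

\begin{remark}
The uniqueness class in Theorem \ref{THM:1} imposes no condition on the gauged function, in contrast with the class at $s=0$ in \cite{MP}. It contains $C([0,T];H^{1/4}(\M))$. For unconditional uniqueness below $H^{1/4}$, which we do not address, see \cite{Ki,MoP,FLZ}. The proof also gives a rate in the deep-water limit; see \eqref{rate}.
\end{remark}

\section{Notations, function spaces, and preliminary estimates}\label{SEC:2}

Throughout the paper $s\ge0$, and implicit constants may depend on $s$. Constants written as $C(s,R,\dots)$ are taken to be non-decreasing in the size parameters $R$ and $T$. When $\M=\T$, integrals in frequency are sums over $\Z$. We set $\jb\xi=(1+\xi^2)^{1/2}$, $D=-i\dx$, and $\|f\|_{W^{s,p}}=\|\jb D^sf\|_{L^p}$. We abbreviate $L^p([0,T];X)$ and $C([0,T];X)$ to $L^p_TX$ and $C_TX$.

With $\sgn0=0$, define
\[
\PP_\pm=\tfrac12(\mathrm{Id}\pm i\Hi),\qquad f_\pm=\PP_\pm f.
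\]
Then $f=f_++f_-$, and $f_-=\cj{f_+}$ if $f$ is real. Let $\Plo$ be a multiplier whose symbol is smooth, equal to $1$ on $[-1,1]$, and compactly supported in $(-2,2)$. Set $\Phigh=\mathrm{Id}-\Plo$.

We use the following classical facts on $\R$ and $\T$; see \cite{St,BL,ST}.
\begin{itemize}
\item \emph{Mikhlin's theorem.} For $1<p<\infty$, a multiplier with symbol $m$ has norm $\les_p\sup(|m|+|\xi m'|)$ on $L^p$. Here $m$ need only be $C^1$ away from the origin. In particular, $\PP_\pm$ are bounded on $W^{s,p}$.
\item \emph{Interpolation.} For fixed $1<p<\infty$, the spaces $W^{s,p}$ form a complex interpolation scale, and bounds for bilinear maps interpolate.
\item \emph{The embedding $B^\sigma_{p,2}\subset W^{\sigma,p}$.} Let $\Delta_af=f(\cdot+a)-f$. For $0<\sigma<1$ and $2\le p<\infty$,
\begin{equation}\label{besov}
\|f\|_{W^{s+\sigma,p}}\les_{\sigma,p}\|f\|_{W^{s,p}}+\bigg(\int_0^1\|\Delta_af\|_{W^{s,p}}^2\frac{da}{a^{1+2\sigma}}\bigg)^{1/2}.
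\end{equation}
For $p=2$ the two sides are comparable.
\end{itemize}

Solutions will be measured in the Strichartz space $S^s_T=C_TH^s\cap L^4_TW^{s,4}$, with
\[
\|f\|_{S^s_T}=\|f\|_{L^\infty_TH^s}+\|f\|_{L^4_TW^{s,4}}.
\]
The gauge factor does not decay on the line. For it we use the spaces $\ZZ^s$ and $Y^s_T$ with norms
\[
\|\psi\|_{\ZZ^s}=\|\psi\|_{L^\infty}+\|\dx\psi\|_{H^s},
\qquad
\|\psi\|_{Y^s_T}=\|\psi\|_{L^\infty_{T,x}}+\|\dx\psi\|_{S^s_T}.
\]
Note that, for $k\ge0$ and $1<p<\infty$,
\begin{equation}\label{lohi}
\|\dx^k\Plo\psi\|_{L^\infty}\les_k\|\psi\|_{L^\infty},
\qquad
\|\Phigh\psi\|_{W^{s+1,p}}\les_p\|\dx\psi\|_{W^{s,p}}.
\end{equation}

Let $U(t)=e^{-it\dx^2}$. The next lemma is well known; on $\T$, it goes back to \cite{Zy,Bo}. We include a proof that covers both geometries.

\begin{lemma}\label{LEM:Str}
For $0<T\le1$, we have $\|U(t)f\|_{S^s_T}\les\|f\|_{H^s}$ and
\[
\bigg\|\int_0^tU(t-t')(g_1+g_2)(t')\,dt'\bigg\|_{S^s_T}
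\les T^{1/8}\|g_1\|_{L^{4/3}_TW^{s,4/3}}+\|g_2\|_{L^1_TH^s}.
\]
\end{lemma}

\begin{proof}
We may take $s=0$. Fix a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[0,1]$ and $\ft\chi$ supported in $[-1,1]$. Expand $\iint\chi(t/T)|U(t)f|^4\,dx\,dt$ in frequency. Since $\xi^2-(\xi+a)^2-(\xi+b)^2+(\xi+a+b)^2=2ab$, we obtain
\[
\|U(t)f\|_{L^4_{T,x}}^4\les T\iiint_{|ab|\le T^{-1}}
\big|\ft f(\xi)\ft f(\xi+a)\ft f(\xi+b)\ft f(\xi+a+b)\big|\,d\xi\,da\,db.
\]
By symmetry, we may restrict to $|a|\le T^{-1/2}$. For fixed $a$, the integral in $(\xi,b)$ is at most $\big(\int|\ft f(\xi)\ft f(\xi+a)|\,d\xi\big)^2\les\|f\|_{L^2}^4$. Hence
\begin{equation}\label{L4}
\|U(t)f\|_{L^4_{T,x}}\les T^{1/8}\|f\|_{L^2}.
\end{equation}
This proves the first claim and, by Minkowski's inequality, the bound for $g_2$.

The dual of \eqref{L4} gives the $C_TL^2$-bound for $g_1$. Composing \eqref{L4} with its dual, we see that $g\mapsto\int_0^TU(t-t')g(t')\,dt'$ maps $L^{4/3}_{T,x}$ to $L^4_{T,x}$ with norm $\les T^{1/4}$. The Christ-Kiselev lemma \cite{CK} states that a bound from $L^p_t$ to $L^q_t$ with $p<q$ persists, up to a constant, when the integral is restricted to $t'<t$. This completes the proof.
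\end{proof}

We also need some product estimates. No tame versions are required.

\begin{lemma}\label{LEM:prod}
Let $p\in\{2,4\}$ and $|r|\le s+1$. Then
\begin{align}
\|fg\|_{H^s}&\les\|f\|_{W^{s,4}}\|g\|_{W^{s,4}},\label{p1}\\
\|fg\|_{W^{s,p}}&\les\|f\|_{H^{s+3/4}}\|g\|_{W^{s,p}},\label{p2}\\
\|\psi g\|_{W^{s,p}}&\les\|\psi\|_{\ZZ^s}\|g\|_{W^{s,p}},
\qquad
\|\psi g\|_{H^r}\les\|\psi\|_{\ZZ^s}\|g\|_{H^r}.\label{p3}
\end{align}
Moreover, if $F$ is real and $\|\dx F\|_{H^s}\le R$, then
\begin{equation}\label{p4}
\|e^{iF}\|_{\ZZ^s}\le C(s,R).
\end{equation}
\end{lemma}

\begin{proof}
For integer $s$, \eqref{p1} and \eqref{p2} follow from the Leibniz rule and the inequalities of H\"older and Sobolev. Interpolation gives the remaining $s$.

For \eqref{p3}, split $\psi$ as in \eqref{lohi}. All derivatives of $\Plo\psi$ are bounded, so it is a pointwise multiplier on each of these spaces. The function $\Phigh\psi\in H^{s+1}$ is a multiplier on $W^{s,p}$ by \eqref{p2}. It is also a multiplier on the algebra $H^{s+1}$, and hence on $H^r$ by duality and interpolation.

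Finally, $\|e^{iF}\|_{\ZZ^0}\le1+R$. For $0<\sigma\le s$, \eqref{p3} gives
\[
\|e^{iF}\|_{\ZZ^\sigma}=1+\|e^{iF}\dx F\|_{H^\sigma}\les_\sigma1+R\,\|e^{iF}\|_{\ZZ^{\max(\sigma-1,0)}}.
\]
Finitely many applications of this bound yield \eqref{p4}.
\end{proof}

\section{Gauge transform and nonlinear estimates}\label{SEC:3}

\subsection{Gauge transform}

As in \cite{IS,CLOP}, we first write ILW as a perturbation of BO. We have
\[
\mathcal G_\dl\dx^2=\Hi\dx^2+\dx Q_\dl-\dl^{-1}\dx,
\]
where $Q_\dl$ has the symbol $2|\xi|/(e^{2\dl|\xi|}-1)$, equal to $\dl^{-1}$ at $\xi=0$, and $Q_\infty=0$. For a multiplier $Q$ with symbol $q$, set
\[
\|Q\|=\sup_\xi\,\jb\xi|q(\xi)|,
\qquad\text{so that}\qquad
\|Qf\|_{H^{s+1}}\le\|Q\|\,\|f\|_{H^s}.
\]
Since $e^y-1\ge\max(y,y^2/2)$ for $y\ge0$, we have
\begin{equation}\label{Q}
\|Q_\dl\|\le\dl^{-1}+\dl^{-2}.
\end{equation}

Let $\mu=0$ if $\M=\R$. If $\M=\T$, let $\mu$ be the mean of $u_0$, which is conserved. The substitution
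\begin{equation}\label{gal}
u(t,x)=\mu+v\big(t,x+(2\mu-\dl^{-1})t\big)
\end{equation}
turns \eqref{ILW} into
\begin{equation}\label{eqv}
\dt v=\dx(\Hi\dx v+v^2+Qv)
\end{equation}
with $Q=Q_\dl$ and $v(0)=u_0-\mu$.

From now on, $Q$ is any multiplier with a real even symbol and $\|Q\|<\infty$. Let $\V^s$ denote the real-valued functions in $H^s(\R)$ or in $H^s_0(\T)$, according to the geometry. By a \emph{solution} on $[0,T]$, we mean a function $v\in S^0_T$ with values in $\V^0$ that satisfies \eqref{eqv} in the sense of distributions. We call it \emph{smooth} if $v\in C_TH^k$ for all $k$. The symmetry $(t,x)\mapsto(-t,-x)$ allows us to consider only positive times.

Let $v$ be a solution, and let $F_0$ be any real primitive of $v(0)$. As in \cite{Tao,BP}, we choose the primitive of $v$ that solves the integrated equation:
\begin{equation}\label{F}
F(t)=F_0+\int_0^t(\Hi\dx v+v^2+Qv)\,dt'.
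\end{equation}
Then $\dx F=v$. The function $F-F_0$ lies in $C_TH^{-1}$ and its derivative lies in $C_TL^2$, so $F-F_0\in C_TH^1$. We define
\begin{equation}\label{gauge}
\psi=e^{iF}\in C_T\ZZ^0,\qquad z=\PP_+(\psi v_+)\in C_TL^2.
\end{equation}
We also introduce the Duhamel operator
\[
\I(\psi;g,h)(t)=\int_0^tU(t-t')\PP_+\big[\psi\,(\dx\PP_-g+h)\big](t')\,dt'.
\]
It is linear in $\psi$ and in the pair $(g,h)$. By \eqref{p3}, it is continuous from $C_T\ZZ^0\times L^2_TL^2\times L^2_TH^{-1}$ to $C_TH^{-1}$.

\begin{proposition}\label{PROP:gauge}
For every solution $v$, we have
\begin{equation}\label{duh}
z=U(t)z(0)+\I(\psi;g,h),
\end{equation}
where
\begin{equation}\label{gh}
g=-2|v_+|^2,\qquad h=iv_+Qv+\dx Qv_+.
\end{equation}
\end{proposition}

\begin{proof}
Set $L=\dt+i\dx^2$. Suppose first that $F$ is regular, that $v=\dx F$, and that
\begin{equation}\label{Ff}
\dt F=\Hi\dx v+v^2+f
\end{equation}
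for some $f$. Since $i\Hi-\mathrm{Id}=-2\PP_-$, we have
\[
L\psi=\psi\,(i\dt F-\dx v-iv^2)=\psi\,(-2\dx v_-+if).
\]
Next, differentiate \eqref{Ff}, apply $\PP_+$, and expand $v^2=v_+^2+2v_+v_-+v_-^2$. This gives
\[
Lv_+=2v_+\dx v_++2\dx\PP_+(v_+v_-)+\dx f_+.
\]
Finally, $2i\,\dx\psi\,\dx v_+=-2\psi\,(v_++v_-)\dx v_+$. Adding the three contributions, we find
\begin{align}
L(\psi v_+)&=v_+L\psi+\psi Lv_++2i\,\dx\psi\,\dx v_+\notag\\
&=\psi\big[2\dx\PP_+(v_+v_-)-2\dx(v_+v_-)+iv_+f+\dx f_+\big]\notag\\
&=\psi\big[-2\dx\PP_-|v_+|^2+iv_+f+\dx f_+\big].\label{id}
\end{align}
When $f=Qv$, applying $\PP_+$ gives \eqref{duh}.

For a general solution, we regularize the solution itself, as in \cite{Ki}. Let $\rho_\eps$ be a standard mollifier in $x$. Then $F^\eps=\rho_\eps*F$ and $v^\eps=\rho_\eps*v$ are $C^1$ in $t$ and smooth in $x$. They satisfy \eqref{Ff} with
\[
f^\eps=\rho_\eps*(v^2+Qv)-(v^\eps)^2,
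\]
so \eqref{id} applies to them. As $\eps\to0$, we have $v^\eps\to v$ in $S^0_T$ and $\|F^\eps-F\|_{L^\infty_{T,x}}\les\eps^{1/2}\|v\|_{L^\infty_TL^2}$. It follows that $e^{iF^\eps}\to\psi$ in $C_T\ZZ^0$, and that $f^\eps\to Qv$ and $-2|v^\eps_+|^2\to g$ in $L^2_{T,x}$. Since $L^1\subset H^{-1}$, we also have $iv^\eps_+f^\eps+\dx f^\eps_+\to h$ in $L^2_TH^{-1}$. We may therefore pass to the limit in the Duhamel formula in $C_TH^{-1}$.
\end{proof}

\subsection{Estimates for a Hankel operator}

Both the estimate of $\I$ and the inversion of \eqref{gauge} involve the operator
\[
\A(\psi,f)=\PP_+(\psi\,\PP_-f),\qquad\psi\in\ZZ^0,\quad f\in H^{-1}.
\]
If $\xi_1$ and $\xi_2$ are the frequencies of $\psi$ and $f$, only the region $\xi_1\ge-\xi_2\ge0$ contributes.

\begin{lemma}\label{LEM:A}
We have
\begin{align}
\|\A(\Plo\psi,f)\|_{H^{s+1}}&\les\|\psi\|_{L^\infty}\|f\|_{H^{-1}},\label{A1}\\
\|\A(\psi,f)\|_{H^{s+1/4}}&\les\|\psi\|_{\ZZ^s}\|f\|_{H^{-1/4}},\label{A2}\\
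\|\A(\Phigh\psi,\dx g)\|_{W^{s,4/3}}&\les\|\dx\psi\|_{W^{s,4}}\|g\|_{H^s}.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
In $\A(\Plo\psi,f)$, only the frequencies of $f$ in $[-2,0]$ contribute, and the output has frequencies in $[0,2]$. Thus \eqref{A1} follows from H\"older's inequality.

For \eqref{A2}, it remains to treat $\phi=\Phigh\psi\in H^{s+1}$. The Cauchy-Schwarz inequality in $\eta=-\xi_2$ gives
\begin{align*}
\|\A(\phi,f)\|_{H^{s+1/4}}^2
&\les\|f\|_{H^{-1/4}}^2\iint_{\xi,\eta\ge0}\jb\xi^{2s+1/2}\jb\eta^{1/2}|\ft\phi(\xi+\eta)|^2\,d\xi\,d\eta\\
&\les\|f\|_{H^{-1/4}}^2\int\jb{\xi_1}^{2s+2}|\ft\phi(\xi_1)|^2\,d\xi_1.
\end{align*}
Together with \eqref{lohi}, this proves \eqref{A2}.

By \eqref{lohi} and density, \eqref{A3} reduces to
\begin{equation}\label{A4}
\|\A(\phi,\dx g)\|_{W^{s,4/3}}\les\|\phi\|_{W^{s+1,4}}\|g\|_{H^s}
\end{equation}
for test functions $\phi$ and $g$. We use a classical separation of variables. There is a Schwartz function that equals $e^y$ for $y\le0$, so there is a Schwartz function $m$ with $e^y=\int_\R m(\tau)e^{i\tau y}\,d\tau$ for $y\le0$. For $\xi_1\ge-\xi_2>0$, the choice $y=\log|\xi_2/\xi_1|$ gives
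\[
\xi_2=-\xi_1\int_\R m(\tau)|\xi_1|^{-i\tau}|\xi_2|^{i\tau}\,d\tau.
\]
Define the symbol of $|D|^{i\tau}$ to be $0$ at the origin. Then
\[
\A(\phi,\dx g)=-\int_\R m(\tau)\,\A\big(|D|^{-i\tau}\dx\phi,\,|D|^{i\tau}g\big)\,d\tau.
\]
By H\"older's inequality, $\A$ maps $L^4\times L^2$ to $L^{4/3}$. By Mikhlin's theorem, $|D|^{\pm i\tau}$ has norm $\les\jb\tau$ on $L^4$ and on $L^2$. This proves \eqref{A4} for $s=0$. The rule $\dx\A(\phi,f)=\A(\dx\phi,f)+\A(\phi,\dx f)$ extends it to integer $s$, and interpolation to all $s\ge0$.
\end{proof}

\subsection{Nonlinear estimates}

In this subsection, $0<T\le1$. The first lemma is the only place where the derivative in the nonlinearity has to be dealt with.

\begin{lemma}\label{LEM:I}
We have $\|\I(\psi;g,h)\|_{S^s_T}\les T^{1/8}\|\psi\|_{Y^s_T}\|(g,h)\|_{L^2_TH^s}$.
\end{lemma}

\begin{proof}
Write
\[
\PP_+[\psi(\dx\PP_-g+h)]=\A(\Phigh\psi,\dx g)+\A(\Plo\psi,\dx g)+\PP_+(\psi h).
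\]
By \eqref{A3} and H\"older's inequality in time, the first term is bounded in $L^{4/3}_TW^{s,4/3}$ by $\|\dx\psi\|_{L^4_TW^{s,4}}\|g\|_{L^2_TH^s}$. By \eqref{A1} and \eqref{p3}, the other two are bounded in $L^1_TH^s$ by $T^{1/2}\|\psi\|_{L^\infty_T\ZZ^s}\|(g,h)\|_{L^2_TH^s}$. Now apply Lemma \ref{LEM:Str}.
\end{proof}

The second lemma inverts the gauge transform up to a lower order term.

\begin{lemma}\label{LEM:inv}
Let $|\psi|=1$ and $\|\psi\|_{L^\infty_T\ZZ^s}\le K$. Then, for real-valued $f\in S^s_T$,
\[
\|f\|_{S^s_T}\les K\|\PP_+(\psi f_+)\|_{S^s_T}+K^2\|f\|_{L^\infty_TH^{-1/4}}.
\]
\end{lemma}

\begin{proof}
We have $f=2\operatorname{Re}f_+$ and $f_+=\cj\psi\,\big[\PP_+(\psi f_+)+\cj{\A(\cj\psi,f)}\,\big]$. The claim follows from \eqref{p3}, \eqref{A2}, and the embedding $H^{s+1/4}\subset H^s\cap W^{s,4}$.
\end{proof}

Lastly, we bound the arguments of $\I$ in \eqref{duh}.

\begin{lemma}\label{LEM:gh}
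For $j=1,2$, let $v_j$ be a solution with $Q=Q_j$, and assume that $\|v_j\|_{S^s_T}+\|Q_j\|\le R$. Define $\psi_j$, $g_j$, and $h_j$ by \eqref{gauge} and \eqref{gh}. Then
\begin{align*}
\|\psi_j\|_{Y^s_T}+\|(g_j,h_j)\|_{L^2_TH^s}&\le C(s,R),\\
\|(g_1-g_2,h_1-h_2)\|_{L^2_TH^s}&\le C(s,R)\big(\|v_1-v_2\|_{S^s_T}+\|Q_1-Q_2\|\big).
\end{align*}
\end{lemma}

\begin{proof}
The bound on $\psi_j$ follows from $\dx\psi_j=i\psi_jv_j$, \eqref{p3}, and \eqref{p4}. By \eqref{p1} and \eqref{p2}, we have
\begin{gather*}
\|v_+w_-\|_{L^2_TH^s}\les\|v\|_{S^s_T}\|w\|_{S^s_T},\qquad
\|v_+Qw\|_{H^s}\les\|Q\|\,\|v\|_{H^s}\|w\|_{H^s},\\
\|\dx Qv_+\|_{H^s}\les\|Q\|\,\|v\|_{H^s}.
\end{gather*}
These expressions are linear in each of $v$, $w$, and $Q$, and the remaining bounds follow.
\end{proof}

\section{Well-posedness of ILW in $H^s$, $s\ge0$}\label{SEC:4}

\subsection{A priori estimate for smooth solutions}

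The linear part of \eqref{eqv} is a skew-adjoint multiplier, so it drops out of energy estimates. In particular, smooth solutions conserve the $L^2$-norm.

\begin{proposition}\label{PROP:apriori}
Let $v$ be a smooth solution on $[0,T]$ with $\|v(0)\|_{L^2}+\|Q\|\le R$. Then $\|v\|_{S^0_T}\le C(R,T)$.
\end{proposition}

\begin{proof}
By conservation of the $L^2$-norm, it suffices to bound $y(T)=\|v\|_{L^4_{T,x}}$ for $T\le T_0(R)\le1$ and then iterate. We have $\|\psi\|_{L^\infty_T\ZZ^0}\le1+R$ and $\|z(0)\|_{L^2}\le R$. Lemma \ref{LEM:inv} gives
\[
y(T)\les(1+R)\|z\|_{S^0_T}+(1+R)^2R.
\]
Estimating $z$ by \eqref{duh} and Lemmas \ref{LEM:Str}, \ref{LEM:I}, and \ref{LEM:gh}, we obtain
\[
y(T)\le C_1(R)+T^{1/8}C_2\big(R+y(T)\big),
\]
where $C_2$ is a non-decreasing function. Choose $T_0$ so that $T_0^{1/8}C_2(R+C_1(R)+1)<1$. Since $y$ is continuous and $y(0)=0$, it cannot reach the value $C_1(R)+1$ on $[0,T_0]$.
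\end{proof}

\subsection{Difference estimate}

The rest of the paper depends on the following proposition. The two solutions need not be smooth, and they may solve different equations.

\begin{proposition}\label{PROP:diff}
Let $T>0$. For $j=1,2$, let $v_j\in S^s_T$ be a solution with $Q=Q_j$, and assume that $\|v_j\|_{S^s_T}+\|Q_j\|\le R$. Suppose that
\[
v_1(0)-v_2(0)=\dx G_0
\]
for some real-valued $G_0\in H^{s+1}$. Then
\begin{equation}\label{diff}
\|v_1-v_2\|_{S^s_T}\le C(s,R,T)\big(\|G_0\|_{H^{s+1}}+\|Q_1-Q_2\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Define $F_j$ by \eqref{F}, with initial values chosen so that $F_1(0)-F_2(0)=G_0$. Define $\psi_j$, $z_j$, $g_j$, and $h_j$ accordingly. Write $G=F_1-F_2$, $\wt v=v_1-v_2$, $\wt\psi=\psi_1-\psi_2$, and so on. Since $G\in C_TH^1$ and $\dx G=\wt v$, we have $G\in C_TH^{s+1}$. Set
\begin{gather*}
d=\|G_0\|_{H^{s+1}}+\|Q_1-Q_2\|,\\
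B=\|G\|_{L^\infty_TH^{s+1}}+\|\wt v\|_{S^s_T}<\infty,
\qquad
E=\|G\|_{L^\infty_TH^{s+3/4}}\le B.
\end{gather*}
In this proof, implicit constants may depend on $s$ and $R$. It suffices to show that $B\les d$ for $T\le T_0(s,R)\le1$. Indeed, $B$ controls $\|G(T)\|_{H^{s+1}}$, so the estimate can be iterated with $G(T)$ in place of $G_0$.

\smallskip\noindent
$\bullet$ \textbf{Step 1: the primitive.} By \eqref{F},
\[
\dt G-\Hi\dx^2G=(v_1+v_2)\wt v+Q_1\wt v+(Q_1-Q_2)v_2.
\]
By \eqref{p1}, the right-hand side has norm $\les B+d$ in $L^2_TH^s$. The group $e^{t\Hi\dx^2}$ is unitary on $H^s$, so $\|G\|_{L^\infty_TH^s}\les d+T^{1/2}B$. By interpolation,
\begin{equation}\label{d1}
E\les(d+T^{1/2}B)^{1/4}B^{3/4}\le d^{1/4}B^{3/4}+T^{1/8}B.
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Step 2: the gauge factor.} We have
\[
\wt\psi=iG\int_0^1e^{i(F_2+\theta G)}\,d\theta,
\qquad
\dx(F_2+\theta G)=\theta v_1+(1-\theta)v_2.
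\]
Hence \eqref{p3} and \eqref{p4} give
\begin{equation}\label{d2}
\|\wt\psi(t)\|_{H^{s+3/4}}\les\|G(t)\|_{H^{s+3/4}}.
\end{equation}
Since $\dx\wt\psi=i\psi_1\wt v+i\wt\psi v_2$, it follows from \eqref{p2}, \eqref{p3}, and \eqref{d2} that $\|\wt\psi\|_{Y^s_T}\les B$.

\smallskip\noindent
$\bullet$ \textbf{Step 3: the gauged function.} By definition,
\begin{equation}\label{d3}
\wt z=\PP_+(\psi_1\wt v_+)+\PP_+\big(\wt\psi\,(v_2)_+\big).
\end{equation}
At $t=0$, the same three estimates give $\|\wt z(0)\|_{H^s}\les d$. By Proposition \ref{PROP:gauge},
\[
\wt z=U(t)\wt z(0)+\I(\wt\psi;g_1,h_1)+\I(\psi_2;\wt g,\wt h).
\]
Lemmas \ref{LEM:Str}, \ref{LEM:I}, and \ref{LEM:gh}, together with Step 2, yield
\begin{equation}\label{d4}
\|\wt z\|_{S^s_T}\les d+T^{1/8}B.
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Step 4: inversion.} By \eqref{p2} and \eqref{d2}, the last term in \eqref{d3} has norm $\les E$ in $S^s_T$. Also, $\|\wt v\|_{L^\infty_TH^{-1/4}}\le E$. Lemma \ref{LEM:inv}, applied with $\psi=\psi_1$ and $f=\wt v$, therefore gives $\|\wt v\|_{S^s_T}\les\|\wt z\|_{S^s_T}+E$. Since $B\les E+\|\wt v\|_{S^s_T}$, we conclude from \eqref{d1} and \eqref{d4} that
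\[
B\les d+d^{1/4}B^{3/4}+T^{1/8}B.
\]
For $T\le T_0(s,R)$, Young's inequality gives $B\les d$.
\end{proof}

\subsection{Persistence of regularity}

Higher norms need no new nonlinear estimate. Following the classical method of difference quotients, we compare a solution with its own translates.

\begin{proposition}\label{PROP:reg}
Let $v$ be a smooth solution on $[0,T]$ with $\|v(0)\|_{H^s}+\|Q\|\le R$. Then $\|v\|_{S^s_T}\le C(s,R,T)$.
\end{proposition}

\begin{proof}
The case $s=0$ is Proposition \ref{PROP:apriori}. It thus suffices to pass from $s$ to $s+\sigma$ for $0<\sigma<1$. Assume the claim for $s$, and let $\|v(0)\|_{H^{s+\sigma}}+\|Q\|\le R$. Implicit constants may now depend on $s$, $\sigma$, $R$, and $T$, so that $\|v\|_{S^s_T}\les1$.

For $0<a\le1$, the translate $v(t,x+a)$ is a solution with the same norms as $v$. Moreover, $\Delta_av(0)=\dx G_0$, where
\[
G_0(x)=\int_0^av(0,x+y)\,dy,
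\qquad
\|G_0\|_{H^{s+1}}\les a+\|\Delta_av(0)\|_{H^s}.
\]
By Proposition \ref{PROP:diff}, $\|\Delta_av\|_{S^s_T}\les a+\|\Delta_av(0)\|_{H^s}$. Now apply \eqref{besov} with $p=2$ and $p=4$, and then Minkowski's inequality in time. We obtain
\[
\|v\|_{S^{s+\sigma}_T}
\les\|v\|_{S^s_T}+\bigg(\int_0^1\|\Delta_av\|_{S^s_T}^2\frac{da}{a^{1+2\sigma}}\bigg)^{1/2}
\les1+\|v(0)\|_{H^{s+\sigma}}.\qedhere
\]
\end{proof}

\subsection{Well-posedness}

We recall the classical local theory \cite{Io,ABFS}. For data in $\bigcap_k\V^k$, the equation \eqref{eqv} has a smooth solution on a time interval whose length depends only on the $H^2$-norm of the data. This is the standard energy method, based on the inequality $\frac d{dt}\|v\|_{H^k}^2\les_k\|v\|_{H^2}\|v\|_{H^k}^2$ for integers $k\ge2$. By Proposition \ref{PROP:reg} with $s=2$, these smooth solutions are global.

\begin{proof}[Proof of Theorem \ref{THM:1}]
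We first treat \eqref{eqv}. Fix $T>0$.

\smallskip\noindent
$\bullet$ \textbf{Uniqueness.} Apply Proposition \ref{PROP:diff} with $s=0$, $G_0=0$, and $Q_1=Q_2$. We write $\Phi(f)$ for the solution with data $f$, when it exists.

\smallskip\noindent
$\bullet$ \textbf{Existence.} Let $f\in\V^s$ with $\|f\|_{H^s}+\|Q\|\le R$. For $N\ge1$, let $\Pi_N$ be the projection onto the frequencies $|\xi|\le N$. By Proposition \ref{PROP:reg}, the smooth solutions $\Phi(\Pi_Nf)$ are bounded in $S^s_T$, uniformly in $N$. For $N,N'\ge1$, the function $(\Pi_N-\Pi_{N'})f$ has no frequencies in $[-1,1]$. It therefore has a real primitive $G_0$ with $\|G_0\|_{H^{s+1}}\les\|(\Pi_N-\Pi_{N'})f\|_{H^s}$. By Proposition \ref{PROP:diff}, $\Phi(\Pi_Nf)$ is Cauchy in $S^s_T$ as $N\to\infty$. The limit is a solution $\Phi(f)$, and
\begin{align}
\|\Phi(f)\|_{S^s_T}&\le C(s,R,T),\label{w1}\\
\|\Phi(f)-\Phi(\Pi_Nf)\|_{S^s_T}&\le C(s,R,T)\|f-\Pi_Nf\|_{H^s}.\label{w2}
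\end{align}
Since $T$ is arbitrary, the solution is global.

\smallskip\noindent
$\bullet$ \textbf{Dependence on the data, $\M=\T$.} For $f_1,f_2\in\V^s$, the mean-zero primitive $G_0$ of $f_1-f_2$ satisfies $\|G_0\|_{H^{s+1}}\les\|f_1-f_2\|_{H^s}$. By \eqref{w1} and \eqref{diff}, the map $\Phi:\V^s\to S^s_T$ is Lipschitz on bounded sets.

\smallskip\noindent
$\bullet$ \textbf{Dependence on the data, $\M=\R$.} Let $f_n\to f$ in $\V^s$, and fix $N$. By Proposition \ref{PROP:reg}, the solutions $v_n=\Phi(\Pi_Nf_n)$ and $v=\Phi(\Pi_Nf)$ are bounded in $C_TH^{s+2}$, uniformly in $n$. Moreover,
\[
\frac d{dt}\|v_n-v\|_{L^2}^2=\int_\R\dx(v_n+v)\,(v_n-v)^2\,dx.
\]
By Gronwall's inequality and interpolation, $v_n\to v$ in $C_TH^{s+1}\subset S^s_T$. Hence \eqref{w2} gives
\[
\limsup_{n\to\infty}\|\Phi(f_n)-\Phi(f)\|_{S^s_T}\le C\|f-\Pi_Nf\|_{H^s},
\]
with $C$ independent of $N$. Letting $N\to\infty$ shows that $\Phi$ is continuous.

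\smallskip
It remains to undo \eqref{gal}. For fixed $c\in\R$, the map $v\mapsto v(t,x+ct)$ is an isometry of $C_TH^s$ and of $S^s_T$. This gives existence, (i), and (iii). Furthermore, $\Delta_a\to0$ uniformly on compact subsets of $H^s$ as $a\to0$, and $v([0,T])$ is compact for $v\in C_TH^s$. Therefore,
\begin{equation}\label{trans}
(c,v)\mapsto v(t,x+ct)\ \text{ is continuous from }\R\times C_TH^s\text{ to }C_TH^s.
\end{equation}
Since $\mu$ depends continuously on $u_0$, (ii) follows.
\end{proof}

\section{Deep-water limit of ILW in $H^s$, $s\ge0$}\label{SEC:5}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Let $\Phi_\dl$ be the solution map for \eqref{eqv} with $Q=Q_\dl$. For $1\le\dl\le\infty$, \eqref{Q} gives $\|Q_\dl\|\le2\dl^{-1}\le2$, so \eqref{w1} holds uniformly in $\dl$. Apply Proposition \ref{PROP:diff} with $G_0=0$, $Q_1=Q_\dl$, and $Q_2=0$. For $f\in\V^s$ with $\|f\|_{H^s}\le R$, we obtain
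\begin{equation}\label{rate}
\|\Phi_\dl(f)-\Phi_\infty(f)\|_{S^s_T}\le C(s,R,T)\,\dl^{-1}.
\end{equation}

Let $\mu_\dl$ and $\mu$ be the constants in \eqref{gal} for $u_{0,\dl}$ and $u_0$. Set $f_\dl=u_{0,\dl}-\mu_\dl$ and $f=u_0-\mu$. Then $\mu_\dl\to\mu$, and $f_\dl\to f$ in $\V^s$. For large $\dl$, \eqref{rate} gives
\[
\|\Phi_\dl(f_\dl)-\Phi_\infty(f)\|_{S^s_T}\le C\dl^{-1}+\|\Phi_\infty(f_\dl)-\Phi_\infty(f)\|_{S^s_T}.
\]
The right-hand side tends to $0$ by the continuity of $\Phi_\infty$. Since $2\mu_\dl-\dl^{-1}\to2\mu$, it follows from \eqref{gal} and \eqref{trans} that $u_\dl\to u$ in $C_TH^s$. Negative times follow by reflection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFS} L.~Abdelouhab, J.~Bona, M.~Felland, J.-C.~Saut, \emph{Nonlocal models for nonlinear, dispersive waves}, Phys. D 40 (1989), 360--392.

\bibitem{BL} J.~Bergh, J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

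\bibitem{Bo} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{BP} N.~Burq, F.~Planchon, \emph{On well-posedness for the Benjamin-Ono equation}, Math. Ann. 340 (2008), 497--542.

\bibitem{Ca} A.\,P.~Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 1092--1099.

\bibitem{CLOP} A.~Chapouto, G.~Li, T.~Oh, D.~Pilod, \emph{Deep-water limit of the intermediate long wave equation in $L^2$}, arXiv:2311.07997.

\bibitem{CK} M.~Christ, A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{FLZ} J.~Forlano, G.~Li, T.~Zhao, \emph{Unconditional deep-water limit of the intermediate long wave equation in low-regularity}, arXiv:2403.06554.

\bibitem{GL} L.~Gassot, T.~Laurens, \emph{Global well-posedness for the ILW equation in $H^s(\T)$ for $s>-\frac12$}, arXiv:2506.05149.

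\bibitem{GKT1} P.~G\'erard, T.~Kappeler, P.~Topalov, \emph{Sharp well-posedness results of the Benjamin-Ono equation in $H^s(\T,\R)$ and qualitative properties of its solutions}, Acta Math. 231 (2023), 31--88.

\bibitem{GKT2} P.~G\'erard, T.~Kappeler, P.~Topalov, \emph{On smoothing properties and Tao's gauge transform of the Benjamin-Ono equation on the torus}, arXiv:2109.00610; \emph{On the analyticity of the nonlinear Fourier transform of the Benjamin-Ono equation on $\T$}, arXiv:2109.08988.

\bibitem{IS} M.~Ifrim, J.-C.~Saut, \emph{The lifespan of small data solutions for intermediate long wave equation (ILW)}, Comm. Partial Differential Equations 50 (2025).

\bibitem{IT} M.~Ifrim, D.~Tataru, \emph{Well-posedness and dispersive decay of small data solutions for the Benjamin-Ono equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 297--335.

\bibitem{IK} A.~Ionescu, C.~Kenig, \emph{Global well-posedness of the Benjamin-Ono equation in low-regularity spaces}, J. Amer. Math. Soc. 20 (2007), 753--798.

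\bibitem{Io} R.~I\'orio, \emph{On the Cauchy problem for the Benjamin-Ono equation}, Comm. Partial Differential Equations 11 (1986), 1031--1081.

\bibitem{Jo} R.\,I.~Joseph, \emph{Solitary waves in a finite depth fluid}, J. Phys. A 10 (1977), L225--L227.

\bibitem{KLV} R.~Killip, T.~Laurens, M.~Vi\c san, \emph{Sharp well-posedness for the Benjamin-Ono equation}, Invent. Math. 236 (2024).

\bibitem{Ki} N.~Kishimoto, \emph{Unconditional uniqueness for the periodic Benjamin-Ono equation by normal form approach}, arXiv:1911.11108.

\bibitem{KKD} T.~Kubota, D.\,R.\,S.~Ko, L.\,D.~Dobbs, \emph{Weakly-nonlinear, long internal gravity waves in stratified fluids of finite depth}, J. Hydronautics 12 (1978), 157--165.

\bibitem{Li} G.~Li, \emph{Deep-water and shallow-water limits of the intermediate long wave equation}, Nonlinearity 37 (2024), no.~7.

\bibitem{Mo1} L.~Molinet, \emph{Global well-posedness in the energy space for the Benjamin-Ono equation on the circle}, Math. Ann. 337 (2007), 353--383.

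\bibitem{Mo2} L.~Molinet, \emph{Global well-posedness in $L^2$ for the periodic Benjamin-Ono equation}, Amer. J. Math. 130 (2008), 635--683.

\bibitem{MP} L.~Molinet, D.~Pilod, \emph{The Cauchy problem for the Benjamin-Ono equation in $L^2$ revisited}, Anal. PDE 5 (2012), 365--395.

\bibitem{MST} L.~Molinet, J.-C.~Saut, N.~Tzvetkov, \emph{Ill-posedness issues for the Benjamin-Ono and related equations}, SIAM J. Math. Anal. 33 (2001), 982--988.

\bibitem{MV} L.~Molinet, S.~Vento, \emph{Improvement of the energy method for strongly nonresonant dispersive equations and applications}, Anal. PDE 8 (2015), 1455--1495.

\bibitem{MoP} R.~Mo\c sincat, D.~Pilod, \emph{Unconditional uniqueness for the Benjamin-Ono equation}, Pure Appl. Anal. 5 (2023), 285--322.

\bibitem{ST} H.-J.~Schmeisser, H.~Triebel, \emph{Topics in Fourier analysis and function spaces}, Wiley, 1987.

\bibitem{St} E.\,M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

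\bibitem{Tao} T.~Tao, \emph{Global well-posedness of the Benjamin-Ono equation in $H^1(\R)$}, J. Hyperbolic Differ. Equ. 1 (2004), 27--49.

\bibitem{Zy} A.~Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
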